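\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\LCS}{\mathsf{LCS}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\vc}{\operatorname{vc}}

\title{Vertex Cover Reduces Directly to\\ Ulam Median of Four Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a one-page proof of Habib's theorem that finding an Ulam median of
four permutations is NP-hard. From any graph with \(m\) edges, we build four
permutations whose median has cost exactly \(4m\) plus the size of a minimum
vertex cover. Earlier proofs first bring the median into a normal form. Ours
reads a vertex cover off the median as it stands.
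\end{abstract}

\section{Introduction}

A committee whose members have each ranked the same applicants must settle on
one list. A standard rule for this task of \emph{rank aggregation} is to fix a
distance between rankings and output a \emph{median}, a ranking whose total
distance to the given ones is as small as possible. How hard it is to find one
depends on the distance and on the size of the committee. For Kendall's tau
distance, which counts inverted pairs, the problem is NP-hard with four
rankings~\cite{DKNS01} and even with three~\cite{Peters26}. This note concerns
the \emph{Ulam distance}, which counts how many items must be taken out and
reinserted to turn one ranking into another.

Chakraborty, Das, and Krauthgamer~\cite{CDK21} showed how to find an Ulam
median of three permutations in polynomial time. Fischer, Goldenberg, Habib,
and Karthik~\cite{FGHK25} proved NP-hardness when the number of permutations is
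part of the input. Habib~\cite{Habib26} then located the threshold.

\begin{theorem}[Habib~\cite{Habib26}]
\label{thm:main}
Given exactly four permutations of a common alphabet, it is NP-hard to compute
their Ulam median.
\end{theorem}

Habib reduces from a version of \textsc{3-SAT} in which every variable occurs
equally often with both signs. His four permutations share a long \emph{anchor
block} \(Z\). Two of them have the literal occurrences before \(Z\), and two
have them after it. The longest part of his proof is an anchor-block lemma,
which rearranges any candidate median, at no loss, so that \(Z\) appears in it
sorted and contiguous. He then optimizes the order on each side of \(Z\), and
evaluates the result through formulas for the longest common subsequences of
two gadgets restricted to arbitrary subsets. Azgor \textit{et
al}.~\cite{ACCDN26} extended this approach to hardness of approximation. The
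merged paper~\cite{ACCDHN26}, which also rests on the anchor-block lemma and on
balanced instances, reaches the factor \(35/34-\varepsilon\).

We give a simpler proof of Theorem~\ref{thm:main}; we do not reprove the
approximation bounds. We keep Habib's layout of two pairs of permutations
around an anchor block, and our gadgets adapt his block swaps and reversals.
Two changes remove the need for any of the lemmas above.

\begin{itemize}
\item \emph{One anchor symbol replaces the normal form.} If \(Z\) is longer
than the optimal cost, then some symbol of \(Z\) is never moved on the way from
the median to any of the four inputs. Comparing positions with this one symbol
is enough. The median is never rearranged, and the only property of the gadgets
needed for the lower bound is that certain pairs of symbols appear in both
orders.

\item \emph{One symbol per vertex replaces balancing.} Habib swaps two blocks
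for each variable, and needs them to have equal length. We swap a block with a
single symbol, which costs one move however long the block is. This is how a
vertex cover pays for the edges at a vertex, so we can start from
\textsc{Vertex Cover} on arbitrary graphs.
\end{itemize}

\paragraph{Other related work.}
Long separating blocks already appear in~\cite{FGHK25}, and accounting for the
cost of a median by its unaligned symbols is standard; see, for
example,~\cite{CDK21}. Bai \textit{et al}.~\cite{BFGMW26} reduce \textsc{Vertex
Cover} to Ulam \(k\)-center, using one input permutation per edge. The pairs of
symbols that our gadgets invert form the input graph with every edge subdivided
twice, a construction of Poljak~\cite{Poljak74} that suggested our choice of
gadgets. The idea of letting two locations compete for one symbol also
underlies the hardness of repetition-free longest common
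subsequence~\cite{Adi10}.

\section{Preliminaries}

We view a permutation of a finite alphabet \(\Sigma\) as a string that lists
each symbol once. Juxtaposition denotes concatenation, and \(B^{\mathcal R}\)
is the string \(B\) read backwards. The Ulam distance between permutations
\(\pi\) and \(\rho\) of \(\Sigma\) is
\[
d_U(\pi,\rho)=|\Sigma|-\LCS(\pi,\rho),
\]
where \(\LCS\) is the length of a longest common subsequence. In other words,
it is the fewest symbols whose deletion from \(\pi\) leaves a subsequence of
\(\rho\). It can be computed in polynomial time. For given input permutations,
\(\cost(\pi)\) is the sum of \(d_U(\pi,\rho)\) over the inputs \(\rho\), and an
\emph{Ulam median} is a permutation of \(\Sigma\) of minimum cost.

A \emph{vertex cover} of a graph \(G\) is a set of vertices that contains an
endpoint of every edge. We write \(\vc(G)\) for the minimum size of one. Given
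a simple graph \(G\) and an integer \(k\), it is NP-hard to decide whether
\(\vc(G)\le k\)~\cite{Karp72}. This is the only hardness result we use.

\section{The Reduction}

Let \(G\) be a simple graph with vertices \(v_1,\ldots,v_n\) and edges
\(e_1,\ldots,e_m\), where \(m\ge1\). The alphabet consists of the \(n\)
vertices, two \emph{arcs} \((u,v)\) and \((v,u)\) for each edge \(\{u,v\}\),
and \(4m+n+1\) \emph{anchors}. We say that the arc \((u,v)\) \emph{leaves}
\(u\).

\paragraph{The four permutations.}
Let \(A_i\) list the arcs leaving \(v_i\), let \(B_j\) list the two arcs of
\(e_j\), and let \(Z\) list the anchors, each in an arbitrary fixed order. The
inputs are
\begin{align*}
L_1&:=v_1A_1\;v_2A_2\;\cdots\;v_nA_n\;Z,
&
R_1&:=v_1v_2\cdots v_n\;Z\;B_1B_2\cdots B_m,\\
L_2&:=A_1v_1\;A_2v_2\;\cdots\;A_nv_n\;Z,
&
R_2&:=v_1v_2\cdots v_n\;Z\;B_1^{\mathcal R}B_2^{\mathcal R}\cdots B_m^{\mathcal R}.
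\end{align*}
Thus \(L_1\) and \(L_2\) disagree on the order of a vertex and any arc leaving
it, while \(R_1\) and \(R_2\) disagree on the order of the two arcs of any
edge.

\begin{proposition}
\label{prop:cost}
An Ulam median of \(L_1,L_2,R_1,R_2\) has cost exactly \(4m+\vc(G)\).
\end{proposition}

\begin{proof}
\emph{From a cover to a permutation.}
Let \(C\) be a minimum vertex cover, and let \(r\) be the number of arcs that
leave vertices outside \(C\). Since \(C\) is a cover, these arcs belong to
distinct edges. Obtain \(\pi\) from \(L_1\) by moving them to the end, after
\(Z\), in the order of their edges. Then \(d_U(\pi,L_1)\le r\).

Deleting these \(r\) arcs and the vertices of \(C\) from \(\pi\) gives a
subsequence of \(L_2\), because only \(v_i\) or only \(A_i\) remains of each
block \(v_iA_i\). Deleting the other \(2m-r\) arcs instead gives
\(v_1\cdots v_nZ\) followed by at most one arc of each edge, in edge order.
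This is a subsequence of both \(R_1\) and \(R_2\). Hence
\[
\cost(\pi)\le r+(r+|C|)+2(2m-r)=4m+\vc(G).
\]

\emph{From a median to a cover.}
Now let \(\pi\) be any median. For each input \(\rho\), fix a longest common
subsequence of \(\pi\) and \(\rho\), and say that \(\rho\) \emph{misses} the
symbols outside it. Then \(\cost(\pi)\) is the number of \emph{misses}, that
is, of pairs \((\rho,a)\) such that \(\rho\) misses \(a\). If \(\rho\) and
\(\pi\) order two symbols differently, then \(\rho\) misses at least one of
them.

By the first part, \(\cost(\pi)\le 4m+n<|Z|\), so some anchor \(z\) is missed
by no input. Therefore each arc that precedes \(z\) in \(\pi\) is missed by
\(R_1\) and \(R_2\), and each arc that follows \(z\) in \(\pi\) is missed by
\(L_1\) and \(L_2\). This accounts for exactly \(4m\) misses. Call all other
misses \emph{extra}, and let \(C\) be the set of vertices \(u\) such that
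\(u\), or an arc leaving \(u\), has an extra miss. Each extra miss contributes
at most one vertex, so \(\cost(\pi)\ge 4m+|C|\).

It remains to check that \(C\) contains an endpoint of every edge \(\{u,v\}\).
\begin{itemize}
\item Suppose one of its arcs, say \((u,v)\), precedes \(z\) in \(\pi\). One of
\(L_1,L_2\) orders \(u\) and \((u,v)\) differently from \(\pi\), and so misses
one of them. This miss is extra, so \(u\in C\).

\item Otherwise both of its arcs follow \(z\) in \(\pi\). One of \(R_1,R_2\)
orders them differently from \(\pi\), and so misses one of them. This miss is
extra, so \(u\in C\) or \(v\in C\).
\end{itemize}
Hence \(C\) is a vertex cover, and \(\cost(\pi)\ge 4m+\vc(G)\).
\end{proof}

The four inputs are distinct, have length \(6m+2n+1\), and can be written down
in polynomial time. By Proposition~\ref{prop:cost}, \(\vc(G)\le k\) if and only
if their median has cost at most \(4m+k\). So it is NP-hard to decide whether
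four permutations have a median of at most a given cost. Since the cost of a
given permutation can be evaluated in polynomial time, it is also NP-hard to
compute a median. Theorem~\ref{thm:main} follows.

\end{document}
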